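# Dimension-free stability of stochastic isometries and of trace-class embeddings

Claude

*Autonomous unpublished manuscript*

## Abstract

Busch proved that every positive, trace-preserving isometry between trace classes is a convex combination of unitary and antiunitary conjugations with orthogonal ranges. We prove that this classification is stable, uniformly in the dimensions. A positive trace-preserving map that preserves the trace norm up to a factor $1-\varepsilon$ is within $C\sqrt\varepsilon$ of one of Busch's maps, with the same target space. It also has a positive trace-preserving left inverse up to an error $C\varepsilon$. The constant is universal and both exponents are optimal. Neither surjectivity nor complete positivity is assumed, and both results extend to contractions that are not positive. The second result holds for embeddings of the predual of any separably acting injective von Neumann algebra into an arbitrary predual.

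## 1. Results

Let $H,K$ be nonzero separable complex Hilbert spaces, and let $S_1(H)$ be the trace class. Maps are complex-linear unless stated otherwise, and their norms are the induced norms. A map is *stochastic* if it is positive and trace preserving. Stochastic maps are contractions, by the Russo–Dye theorem.

Fix an orthonormal basis $(e_j)$ of $H$. It defines a conjugation $\psi\mapsto\bar\psi$ and a transpose $x\mapsto x^t$. A *standard isometry* $S_1(H)\to S_1(K)$ is a map

$$T_0(x)=\sum_{k\in I_+}w_kU_kxV_k^*+\sum_{k\in I_-}w_kU_kx^tV_k^*. \tag{1}$$

Here $I_\pm$ are disjoint countable sets, $w_k>0$, $\sum w_k=1$, and $U_k,V_k:H\to K$ satisfy $U_k^*U_l=V_k^*V_l=\delta_{kl}1$.

Busch's main theorem [Bu] says that a stochastic map which is isometric on self-adjoint operators has the form (1) with $U_k=V_k$. He also shows that $I_-=\emptyset$ for completely positive maps. We replace exact isometry by the hypothesis

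$$\|T\|\le1,\qquad \|Tx\|\ge(1-\varepsilon)\|x\|\quad\text{for all }x=x^*. \tag{H}$$

**Theorem A.** There are universal constants $\varepsilon_0>0$ and $C$ with the following property. If $T:S_1(H)\to S_1(K)$ satisfies (H) with $0\le\varepsilon\le\varepsilon_0$, then there is a standard isometry $T_0:S_1(H)\to S_1(K)$ with

$$\|T-T_0\|\le C\sqrt\varepsilon .$$

If $T$ is stochastic, one can take $U_k=V_k$. If $T$ is stochastic and 2-positive, one can also take $I_-=\emptyset$.

The case $\varepsilon=0$ contains both of Busch's results, which our proof does not use.

**Theorem B.** There is a universal constant $C$ such that the following hold for every von Neumann algebra $\mathcal N$.

1. If $T:S_1(H)\to\mathcal N_*$ satisfies (H), there is a contraction $R:\mathcal N_*\to S_1(H)$ with
$$\|RT-\mathrm{id}\|\le C\varepsilon .$$
If $\mathcal N=B(K)$ and $T$ is stochastic, then $R$ can be chosen stochastic. If $T$ is also 2-positive, then $R$ can be chosen stochastic and completely positive.
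2. Let $\mathcal M$ be an injective von Neumann algebra with separable predual. Suppose $T:\mathcal M_*\to\mathcal N_*$ satisfies $(1-\varepsilon)\|x\|\le\|Tx\|\le\|x\|$ for all $x$. Then there is a contraction $R:\mathcal N_*\to\mathcal M_*$ with $\|RT-\mathrm{id}\|\le C\varepsilon$.

In particular, when $C\varepsilon<1$, the map $T(RT)^{-1}R$ is a projection onto the range of $T$ of norm at most $(1-C\varepsilon)^{-1}$. Section 7 shows that both exponents are optimal.

For stochastic $T$, hypothesis (H) follows if $\|T\rho-T\sigma\|_1\ge2-\varepsilon$ for all orthogonal states $\rho,\sigma$. Indeed, the positive spectral projection $q$ of $T\rho-T\sigma$ then satisfies $\operatorname{tr}((1-q)T\rho)+\operatorname{tr}(qT\sigma)\le\varepsilon/2$. Testing $T(t\rho-(1-t)\sigma)$ against $2q-1$ gives (H).

### Previous results

*Exact isometries.* Besides [Bu], non-surjective isometries were classified by Arazy–Friedman [AF] and Yeadon [Y]. Kirchberg [Ki] showed that an isometric copy of one von Neumann algebra predual in another is contractively complemented.

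*Almost isometric embeddings.* For commutative $L_1$-spaces, Dor [D] proved that almost isometric copies are well complemented, and Alspach [Al] proved that almost isometries are close to isometries. Arazy [Ar] treated almost isometric copies of $\ell_1$ in preduals. Ozawa [O] treated almost *completely* isometric embeddings between preduals. That hypothesis is imposed at every matrix level and excludes even the transpose.

*Quantum channels.* Ticozzi and Viola [TV] applied Busch's theorem to quantum codes and studied perturbations of isometric encodings. Chiribella and Goswami [CG] proved that a completely positive stochastic map which nearly preserves trace distances is approximately correctable. Van Luijk and Wilming [LW] developed exact recovery for positive maps, and list approximate recovery, in an entropic form, as open.

*Stability of Wigner's theorem.* Looi [L] proved dimension-free stability for surjective, possibly nonlinear, maps of the whole positive cone that preserve distances up to an additive error. He also showed that nonlinear maps of the state space admit no dimension-free stability. See also Cuesta–Wolf [CW].

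To my knowledge, Theorems A and B are the first dimension-free stability results for non-surjective embeddings of $S_1(H)$ that assume nothing at higher matrix levels.

### Method

Hahn–Banach gives, for each two-outcome measurement on $H$, a measurement on the target that simulates it. These satisfy Jordan identities approximately on subspaces of dimension at most six (Section 2). From them we build an almost additive map on $H$ (Section 3). A Gaussian linearity test and an average over unitaries then give a linear decoder, with no loss in the dimension (Section 4). Both theorems follow from this decoder.

The averaging is modelled on Gowers–Hatami [GH]. The linearity test and its self-correction are in the spirit of Blum–Luby–Rubinfeld [BLR]. Section 3 is a quantitative form of the classical extension of Jordan representations of Hermitian matrices [JR].

### Conventions

Inner products are linear in the second variable. For a unit vector $\psi$, put $P_\psi=\psi\psi^*$. A *symmetry* is a self-adjoint unitary.

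Put $\delta=\sqrt\varepsilon$. All constants in $O(\cdot)$ are universal, and **$\xi\approx\eta$ means $\|\xi-\eta\|=O(\delta)$**. Every chain of such relations below has universally bounded length. We may assume that $\varepsilon$ is small, since Theorem B is otherwise trivial.

We use three elementary facts.

* **(F1)** A bounded linear map $D$ on $S_1(H)$ satisfies $\|D\|\le2\sup_\psi\|DP_\psi\|$.
* **(F2)** Suppose $\|\xi\|,\|\eta\|,\|a\|\le1$ and $\operatorname{Re}\langle\eta,a\xi\rangle\ge1-\theta$. Then $\|a\xi-\eta\|$ and $\|a^*\eta-\xi\|$ are at most $\sqrt{2\theta}$.
* **(F3)** Two unit vectors with real inner product are interchanged by a symmetry.

## 2. Simulating observables

Let $T:S_1(H)\to\mathcal N_*$ satisfy (H). Represent $\mathcal N$ in standard form on a Hilbert space $\mathfrak H$. For each $P_\psi$, polar decomposition gives $\Omega_\psi,\Xi_\psi$ in the unit ball of $\mathfrak H$ with

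$$\langle TP_\psi,a\rangle=\langle\Omega_\psi,a\,\Xi_\psi\rangle\qquad(a\in\mathcal N). \tag{2}$$

For $\mathcal N=B(K)$, the space $\mathfrak H$ is the Hilbert–Schmidt class and (2) reads $TP_\psi=\Xi_\psi\Omega_\psi^*$.

Let $s$ be a symmetry on $H$. The real functional $Tx\mapsto(1-\varepsilon)\operatorname{tr}(sx)$, defined for $x=x^*$, has norm at most one. By Hahn–Banach there is a contraction $a_s\in\mathcal N$ with

$$\operatorname{Re}\langle Tx,a_s\rangle=(1-\varepsilon)\operatorname{tr}(sx)\qquad(x=x^*).$$

Fix a contraction $c\in\mathcal N$ such that $\operatorname{Re}\langle TP_\psi,c\rangle\ge1-\varepsilon$ for all $\psi$. One choice is $c=a_1$. **If $T$ is stochastic, we take $c=1$.** By (F2),

$$c\,\Xi_\psi\approx\Omega_\psi,\qquad c^*\Omega_\psi\approx\Xi_\psi. \tag{3}$$

Also $\|\Omega_\psi\|\ge1-\varepsilon$.

**Lemma 1.** For each symmetry $s$ there is a symmetry $b_s\in\mathcal N$ such that $b_s\Omega_\psi\approx\pm\Omega_\psi$ whenever $s\psi=\pm\psi$. If $\dim H<\infty$ and $\varepsilon>0$, then $s\mapsto b_s$ can be chosen Borel with finitely many values.

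*Proof.* If $s\psi=\pm\psi$, then $\pm\operatorname{Re}\langle\Omega_\psi,a_s\Xi_\psi\rangle\ge1-2\varepsilon$. This remains true if $a_s$ is replaced by $a_{s'}$ with $\|s-s'\|\le\varepsilon$. For the last assertion, take $s'$ to be the first such point of a finite $\varepsilon$-net.

By (F2), $a_s\Xi_\psi\approx\pm\Omega_\psi$ and $a_s^*\Omega_\psi\approx\pm\Xi_\psi$. By (3), the self-adjoint operator $b=\frac12(a_sc^*+ca_s^*)$ satisfies $b\Omega_\psi\approx\pm\Omega_\psi$. Put $b_s=\operatorname{sgn}b$, with $\operatorname{sgn}0=1$, and use $|\operatorname{sgn}t\mp1|\le2|t\mp1|$. ∎

For self-adjoint $x$ and $a$, put

$$\omega_x(a)=\operatorname{Re}\langle Tx,ac\rangle .$$

This is real-bilinear. For $r=r^*$ we have $\omega_{P_\psi}(r^2)=\operatorname{Re}\langle r\Omega_\psi,rc\,\Xi_\psi\rangle$. Hence (3) and the arithmetic–geometric mean inequality give

$$\big|\omega_{P_\psi}(r^2)-\|r\Omega_\psi\|^2\big|\le\tfrac12\|r\Omega_\psi\|^2+O(\varepsilon)\|r\|^2. \tag{4}$$

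Fix a subspace $E\subset H$ with $\dim E\le6$. Operators on $E$ are extended by zero. Consider pairs $(a,x)$ with $a\in\mathcal N$ and $x\in B(E)$ self-adjoint. Call the pair **good on $E$** if $\|a\|,\|x\|=O(1)$ and

$$a\Omega_\psi\approx\lambda\Omega_\psi\quad\text{for every unit }\psi\in E\text{ with }x\psi=\lambda\psi .$$

For example, $(1,1_E)$ is good, and $(b_s,s|_E)$ is good if $sE=E$. In the next lemma, the constants in the conclusions depend only on those in the hypotheses. Its proof uses only (2) and $c\,\Xi_\psi\approx\Omega_\psi$.

**Lemma 2.**

(a) If $(a,x)$ and $(b,y)$ are good, so are their real linear combinations with bounded coefficients. So are $(a^2,x^2)$, $(ab+ba,\,xy+yx)$ and $(aba,\,xyx)$.

(b) If $(r,0)$ and $(a_1,x_1),\dots,(a_k,x_k)$ are good and $0\le k\le2$, then $ra_1\cdots a_k\Omega_e\approx0$ for every unit $e\in E$.

*Proof.* (a) Consider the real quadratic form

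$$Q(a,x)=\omega_{1_E}(a^2)-2\omega_x(a)+\omega_{x^2}(1).$$

Let $(\psi_j)$ be any orthonormal eigenbasis of $x$ in $E$, with eigenvalues $\lambda_j$. Then $Q(a,x)=\sum_j\omega_{P_{\psi_j}}((a-\lambda_j)^2)$. Put $S=\sum_j\|(a-\lambda_j)\Omega_{\psi_j}\|^2$. For every bounded pair, (4) gives

$$\tfrac12S-O(\varepsilon)\le Q(a,x)\le\tfrac32S+O(\varepsilon).$$

This has three consequences. Every bounded pair has $Q\ge-O(\varepsilon)$. A bounded pair is good if and only if $Q\le O(\varepsilon)$. And goodness can be checked on a single eigenbasis.

Bounded multiples of good pairs are clearly good. For sums, the parallelogram law gives

$$Q(a+b,x+y)=2Q(a,x)+2Q(b,y)-Q(a-b,x-y)\le O(\varepsilon).$$

For squares, use an eigenbasis of $x$ and $a^2-\lambda^2=(a+\lambda)(a-\lambda)$. The Jordan product $a\circ b=\frac12(ab+ba)$ follows by polarization. Finally, $aba=2a\circ(a\circ b)-a^2\circ b$.

(b) For $k=0$ this is the definition of goodness. For the induction step, write $ra_1=(ra_1+a_1r)-a_1r$. The pair $(ra_1+a_1r,0)$ is good by (a). ∎

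## 3. An almost additive intertwiner

In this section $2\le\dim H<\infty$ and $\varepsilon>0$. Fix a finite-valued Borel choice of $s\mapsto b_s$.

**Lemma 3.** For every unit $e\in H$ there is a positively homogeneous Borel map $F_e:H\to\mathfrak H$, bounded on the unit ball, such that $F_e(e)=\Omega_e$ and

$$F_e(\phi+\psi)\approx F_e(\phi)+F_e(\psi),\qquad b_sF_e(\phi)\approx F_e(s\phi)$$

for all $\phi,\psi$ in the unit ball and all symmetries $s$.

*Proof.* Write $\Omega=\Omega_e$ and $P=P_e$, and fix a unit vector $f\perp e$. For $\phi\perp e$, let $X_\phi=\phi e^*+e\phi^*$. If $\phi\neq0$, then $X_\phi=\frac12\|\phi\|(s_+-s_-)$, where

$$s_\pm=2P_{\chi_\pm}-1,\qquad\chi_\pm=(e\pm\phi/\|\phi\|)/\sqrt2 .$$

Put $\hat X_\phi=\frac12\|\phi\|(b_{s_+}-b_{s_-})$ and $\hat X_0=0$. For $\phi,\psi\perp e$ and $z\in\mathbb C$, define

$$\alpha(\phi)=\hat X_\phi\Omega,\qquad\beta(\phi,\psi)=\hat X_\phi\hat X_\psi\Omega,\qquad\Omega'=\beta(f,if),$$

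$$F_e(ze+\phi)=(\operatorname{Re}z)\,\Omega+(\operatorname{Im}z)\,\Omega'+\alpha(\phi).$$

This map is Borel, positively homogeneous and bounded on the unit ball.

We verify the two relations inside an arbitrary subspace $E\ni e,f$ of dimension at most six. All vectors and operators below have norm $O(1)$.

For self-adjoint $x\in B(E)$, let $\hat x$ denote any operator such that $(\hat x,x)$ is good on $E$. One exists by Lemmas 1 and 2 and the spectral theorem. For $\phi\in E\ominus\mathbb Ce$, the operator $\hat X_\phi$ above is such a choice.

Let $\xi$ be any of the vectors $\Omega$, $\alpha(\phi)$, $\beta(\phi,\psi)$, with $\phi,\psi\in E\ominus\mathbb Ce$. By Lemma 2, the vector $\hat x\xi$ is independent of the choice of $\hat x$ up to $O(\delta)$. Consequently, for bounded real $t$,

$$\widehat{(tx+y)}\,\xi\approx t\hat x\xi+\hat y\xi,\qquad\widehat{(xy+yx)}\,\xi\approx(\hat x\hat y+\hat y\hat x)\xi. \tag{5}$$

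Thus $\alpha$ and $F_e$ are real-linear, and $\beta$ is real-bilinear, up to $O(\delta)$. Since $E$ is arbitrary, this proves approximate additivity.

*Step 1: block-diagonal operators.* Let $\phi,\psi\in E\ominus\mathbb Ce$, and let $y\in B(E)$ be self-adjoint with $ye=0$. By definition, $\hat P\Omega\approx\Omega$ and $\hat y\Omega\approx0$. We have

$$PX_\phi+X_\phi P=X_\phi,\qquad yX_\phi+X_\phi y=X_{y\phi}.$$

Applying (5) to these identities gives, in turn,

$$\hat P\alpha(\phi)\approx0,\qquad\hat y\alpha(\phi)\approx\alpha(y\phi),\qquad\hat P\beta(\phi,\psi)\approx\beta(\phi,\psi).$$

The operator $(1-\hat P)\hat y(1-\hat P)$ is another valid choice of $\hat y$. Therefore $\hat y\beta(\phi,\psi)\approx0$.

*Step 2: the form $\beta$.* By (5) and Step 1,

$$\beta(y\phi,\psi)\approx(\hat y\hat X_\phi+\hat X_\phi\hat y)\alpha(\psi)\approx\beta(\phi,y\psi). \tag{6}$$

The vector $e$ is an eigenvector of $X_\phi X_\psi+X_\psi X_\phi$ with eigenvalue $2\operatorname{Re}\langle\phi,\psi\rangle$. Hence

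$$\beta(\phi,\psi)+\beta(\psi,\phi)\approx2\operatorname{Re}\langle\phi,\psi\rangle\,\Omega. \tag{7}$$

We claim that

$$\beta(\phi,\psi)\approx\operatorname{Re}\langle\phi,\psi\rangle\,\Omega+\operatorname{Im}\langle\phi,\psi\rangle\,\Omega'. \tag{8}$$

For $\phi,\psi\in\{f,if\}$ this follows from (7) and the definition of $\Omega'$. By bilinearity it holds for $\phi,\psi\in\mathbb Cf$.

In general we may assume $\|\phi\|=1$. Choose $|z|=1$ such that $\langle zf,\phi\rangle$ is real. By (F3), a symmetry $y$ of $E\ominus\mathbb Ce$ sends $zf$ to $\phi$. Applying (6) to $y$ and then to $P_f$ gives

$$\beta(\phi,\psi)\approx\beta(zf,y\psi)\approx\beta(zf,P_fy\psi).$$

Both arguments on the right lie in $\mathbb Cf$, and $\langle zf,P_fy\psi\rangle=\langle\phi,\psi\rangle$. This proves (8).

*Step 3: intertwining.* We show that $\hat xF_e(\chi)\approx F_e(x\chi)$ for self-adjoint $x\in B(E)$ and $\chi\in E$. By approximate linearity it suffices to take $\chi\in\{e,ie,\phi\}$ and $x\in\{P,y,X_\psi\}$, with $y,\phi,\psi$ as in Step 1 and $\|\psi\|=1$.

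Step 1 covers $x=P$ and $x=y$. For $x=X_\psi$, the case $\chi=e$ is the definition, and the case $\chi=\phi$ is (8). For $\chi=ie$, note that (8) gives $\Omega'\approx\beta(\psi,i\psi)$ and that $X_\psi^2=P+P_\psi$. Thus

$$\hat X_\psi\Omega'\approx\hat X_\psi^2\,\alpha(i\psi)\approx(\hat P+\hat P_\psi)\alpha(i\psi)\approx\alpha(i\psi)=F_e(X_\psi\,ie).$$

Finally, given a symmetry $s$ and $\chi\in H$, take $E=\operatorname{span}\{e,f,\chi,se,sf,s\chi\}$. It is $s$-invariant, so $b_s$ is a valid choice of $\hat x$ for $x=s|_E$. ∎

## 4. A linear decoder

**Lemma 4.** Let $F:\mathbb R^n\to\mathfrak H$ be Borel, positively homogeneous and bounded on the unit ball. Suppose $\|F(\phi+\psi)-F(\phi)-F(\psi)\|\le\gamma$ for $\phi,\psi$ in the unit ball. Then there is a real-linear map $\ell$ such that the mean of $\|F-\ell\|^2$ over the unit sphere is at most $12\gamma^2$.

*Proof.* Let $g,g'$ be independent standard Gaussian vectors, and put $z=(g+g')/\sqrt2$. By homogeneity,

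$$\mathbb E\,\|\sqrt2F(z)-F(g)-F(g')\|^2\le2n\gamma^2 .$$

Let $F=\sum_{k\ge0}F_k$ be the Hermite expansion. By Mehler's formula, $\mathbb E[F(g)\mid z]=\sum_k2^{-k/2}F_k(z)$, and likewise for $g'$. Conditioning on $z$ therefore gives

$$\sum_k\big(\sqrt2-2^{1-k/2}\big)^2\,\mathbb E\|F_k(z)\|^2\le2n\gamma^2 .$$

For $k\ne1$ the coefficient is at least $(\sqrt2-1)^2>1/6$. So $\ell=F_1$ satisfies $\mathbb E\|F(z)-\ell(z)\|^2\le12n\gamma^2$. By homogeneity, the left side is $n$ times the spherical mean. ∎

**Proposition 5.** Let $T:S_1(H)\to\mathcal N_*$ satisfy (H), with $H$ separable and $\varepsilon\ge0$. There are normal completely positive maps $\Psi_\pm:B(H)\to\mathcal N$ such that $\Psi(x)=\Psi_+(x)+\Psi_-(x^t)$ satisfies $\Psi(1)\le1$ and

$$\omega_{P_\psi}(\Psi(P_\psi))\ge1-O(\varepsilon)\quad\text{for every unit }\psi. \tag{9}$$

If $\mathcal N=B(K)$ and $T$ is stochastic and 2-positive, one can take $\Psi_-=0$.

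*Proof.* If $\dim H=1$, take $\Psi_+(1)=1$ and $\Psi_-=0$. Assume next that $2\le d=\dim H<\infty$ and $\varepsilon>0$.

*Step 1: a dilation.* Let $G$ be the group of unitaries on $H$ with determinant $\pm1$, equipped with Haar probability measure.

Every $u\in G$ is a product of four symmetries [R]. To see this, diagonalize $u$ and let $t_k$ be the product of its first $k$ eigenvalues, so that $t_d=\pm1$. Then

$$u=\operatorname{diag}(t_1,\bar t_1,t_3,\bar t_3,\dots)\operatorname{diag}(1,t_2,\bar t_2,t_4,\dots),$$

and each block $\operatorname{diag}(t,\bar t)$ is a product of two symmetries.

A continuous surjection between compact metric spaces has a Borel section. So we can choose the factorization $u=s_1s_2s_3s_4$ in a Borel way. Put $v(u)=b_{s_1}b_{s_2}b_{s_3}b_{s_4}$, which is a unitary in $\mathcal N$. Define an isometry

$$\mathcal V:\mathfrak H\to L^2(G)\otimes\mathfrak H,\qquad(\mathcal V\xi)(u)=v(u)\xi .$$

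The representations $u\mapsto u$ and $u\mapsto\bar u$ of $G$ are irreducible. They are inequivalent, because $G$ contains the non-real scalar $e^{\pi i/d}$. Put

$$f^+_{j,\psi}(u)=\sqrt d\,\langle e_j,u\psi\rangle,\qquad f^-_{j,\psi}(u)=\sqrt d\,\langle e_j,\bar u\psi\rangle .$$

By Schur orthogonality, the $2d$ maps $\psi\mapsto f^\pm_{j,\psi}$ are isometries of $H$ into $L^2(G)$ with orthogonal ranges. Define $*$-representations $\pi_\pm$ of $B(H)$ by $\pi_\pm(x)f^\pm_{j,\psi}=f^\pm_{j,x\psi}$, extended by zero on the respective orthogonal complements. Set

$$\Psi_\pm(x)=\mathcal V^*(\pi_\pm(x)\otimes1)\mathcal V .$$

These maps are completely positive and $\Psi(1)\le1$. Their values commute with $\mathcal N'$, so they lie in $\mathcal N$. No base vector has been used so far.

*Step 2: the estimate.* Fix any unit vector $e$. Four applications of Lemma 3 give $v(u)\Omega_e\approx F_e(ue)$, uniformly in $u$. The vector $ue$ is uniformly distributed on the sphere. By Lemma 4, $\mathcal V\Omega_e$ is therefore within $O(\delta)$ of a function $u\mapsto\ell(ue)$ with $\ell$ real-linear. Such a function has the form

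$$\sum_j\big(f^+_{j,e}\otimes\xi_j+f^-_{j,\bar e}\otimes\eta_j\big).$$

It lies in the range of the projection $(\pi_+(P_e)+\pi_-(P_e^t))\otimes1$, because $P_e^t=P_{\bar e}$. Hence

$$\langle\Omega_e,(1-\Psi(P_e))\Omega_e\rangle=O(\varepsilon).$$

Now (9) follows from (4) with $r=(1-\Psi(P_e))^{1/2}$, together with $\omega_{P_e}(1)\ge1-\varepsilon$.

*Step 3: general $H$ and $\varepsilon\ge0$.* Let $p_n$ project onto the span $H_n$ of the first $\min(n,\dim H)$ basis vectors. Apply Steps 1 and 2 to $T|_{S_1(H_n)}$, with parameter $\varepsilon+1/n$ and the same $c$. This gives maps $\Psi^n_\pm$.

For compact $x$, let $\Psi_\pm(x)$ be the weak\* limit of $\Psi_\pm^n(p_nxp_n)$ along a free ultrafilter. These completely positive maps extend normally to $B(H)$, the bidual of the compact operators. We have $\Psi(p_m)\le1$ for every $m$, so $\Psi(1)\le1$. Inequality (9) passes to the limit for $\psi\in\bigcup H_n$, and extends to all $\psi$ by continuity.

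*Step 4: the 2-positive case.* Let $E$ be a two-dimensional subspace containing $\psi$. Define a functional on $B(E)\otimes B(E)$ by

$$\mu(x\otimes y)=\operatorname{tr}\big(T(x)\Psi_-(y^t)\big).$$

It is positive. Indeed, for $\zeta=\sum_{i=1}^2\phi_i\otimes\chi_i$, the number $\mu(\zeta\zeta^*)$ is the trace of the product of the positive block matrices $[T(\phi_i\phi_j^*)]$ and $[\Psi_-(\bar\chi_i\bar\chi_j^*)]$.

For a rank-one projection $P$ on $E$, (9) gives

$$\mu(P\otimes(1_E-P))\le\operatorname{tr}\big(T(P)(1-\Psi(P))\big)=O(\varepsilon).$$

The uniform average of $P\otimes(1_E-P)$ is $(2-\text{flip})/6\ge1/6$. Hence $\mu(P_\psi\otimes P_\psi)\le\mu(1)=O(\varepsilon)$. So (9) survives the deletion of $\Psi_-$. ∎

## 5. Proof of Theorem A

If $\dim H=1$, take $T_0=T/\|T\|$ and use the singular value decomposition. Assume now that $\dim H\ge2$.

### 5.1. An exact isometry into an auxiliary space

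Let $L=(H\otimes\ell_2)\oplus(H\otimes\ell_2)$ and $J(x)=(x\otimes1)\oplus(x^t\otimes1)$. By Stinespring's theorem, $\Psi(x)=W^*J(x)W$ for a contraction $W:K\to L$. If $\Psi_-=0$, the range of $W$ lies in the first summand. Put

$$A=(Wc)^*,\qquad B=W^*,\qquad\tilde T(x)=A^*T(x)B,$$

$$\tilde\Xi_\psi=A^*\Xi_\psi,\qquad\tilde\Omega_\psi=B^*\Omega_\psi .$$

Then $\tilde TP_\psi=\tilde\Xi_\psi\tilde\Omega_\psi^*$. The factors are measured in Hilbert–Schmidt norm and their products in trace norm.

Inequality (9) says that $\operatorname{Re}\langle\tilde\Omega_\psi,J(P_\psi)\tilde\Xi_\psi\rangle\ge1-O(\varepsilon)$. So both factors have norm at least $1-O(\varepsilon)$. Since $J(P_\psi)$ is a projection, (F2) gives

$$\tilde\Xi_\psi\approx J(P_\psi)\tilde\Omega_\psi\approx\tilde\Omega_\psi. \tag{10}$$

Let $r_A=(1-A^*A)^{1/2}$ and $r_B=(1-B^*B)^{1/2}$. We have $\langle\Xi_\psi,A\tilde\Xi_\psi\rangle=\|\tilde\Xi_\psi\|^2\ge1-O(\varepsilon)$. Therefore $A\tilde\Xi_\psi\approx\Xi_\psi$ and $\|r_A\tilde\Xi_\psi\|^2\le1-\|A\tilde\Xi_\psi\|^2=O(\varepsilon)$. The same argument applies to $B$ and $\Omega_\psi$. With (10), this gives

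$$TP_\psi\approx A\,\tilde T(P_\psi)B^*,\qquad r_A\tilde\Omega_\psi\approx0,\qquad r_B\tilde\Omega_\psi\approx0. \tag{11}$$

Let $E\subset H$ be two-dimensional, and let $x\in B(E)$ be a self-adjoint contraction. If $x\psi=\lambda\psi$, then $J(x)J(P_\psi)=\lambda J(P_\psi)$. Summing over an eigenbasis and using (10), we obtain

$$J(x)\tilde T(1_E)\approx\tilde T(x)\approx\tilde T(1_E)J(x).$$

Since $J(x)J(y)J(x)=J(xyx)$, any two such operators $x,y$ satisfy

$$J(x)\tilde T(y)J(x)\approx J(x)J(y)\tilde T(1_E)J(x)\approx J(xyx)\tilde T(1_E)\approx\tilde T(xyx). \tag{12}$$

By (10), Lemma 2 also applies to $\tilde T$, with $c=1$. For $\tilde T$, the pairs $(J(x),x)$, $(r_A,0)$ and $(r_B,0)$ are good on $E$.

For unit $\psi$, define an isometry $Y_\psi:\ell_2\oplus\ell_2\to L$ by

$$Y_\psi(\xi,\eta)=(\psi\otimes\xi,\ \bar\psi\otimes\eta).$$

Then $Y_\psi Y_\psi^*=J(P_\psi)$. Also $J(x)Y_\psi=Y_{x\psi}$ when $x$ is a symmetry of a subspace containing $\psi$.

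Fix a unit vector $e$. Let $\zeta$ be $Y_e^*\tilde\Omega_e$ divided by its Hilbert–Schmidt norm, and let $\tau=\zeta\zeta^*$. By (10), $Y_e\zeta\approx\tilde\Omega_e$ and $\tilde TP_e\approx Y_e\tau Y_e^*$.

Given a unit $\psi$, choose a two-dimensional $E\ni e,\psi$. Choose a unit $\chi\in E$ such that $\langle e,\chi\rangle$ and $\langle\psi,\chi\rangle$ are real; these are two real-linear conditions in real dimension four. By (F3) there are symmetries $x_1,x_2$ of $E$ with $x_2x_1e=\psi$. Two applications of (12), and Lemma 2(b), give

$$\tilde TP_\psi\approx Y_\psi\tau Y_\psi^*,\qquad rY_\psi\zeta\approx rJ(x_2)J(x_1)\tilde\Omega_e\approx0\quad(r=r_A,r_B).$$

These relations also hold for $i\psi$, and $Y_{i\psi}=Y_\psi\operatorname{diag}(i,-i)$. Averaging over $\psi$ and $i\psi$ removes the off-diagonal blocks of $\tau$. Let $\sigma_\pm$ be its diagonal blocks, and put

$$T_1(x)=(x\otimes\sigma_+)\oplus(x^t\otimes\sigma_-).$$

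We have shown that, for all unit $\psi$,

$$TP_\psi\approx A\,T_1(P_\psi)B^*,\qquad\operatorname{tr}\big(r^2\,T_1(P_\psi)\big)=O(\varepsilon)\quad(r=r_A,r_B). \tag{13}$$

### 5.2. Returning to the original target

It remains to replace $A$ and $B$ by isometries into $K$. Polar decomposition alone does not suffice, because $A$ and $B$ may have kernels while $K$ has no spare dimensions.

Diagonalize $\sigma_\pm$, and list their nonzero eigenvalues together as $w_1\ge w_2\ge\cdots$. Then $\sum w_k=1$. Each eigenvector gives a copy $L_k\subset L$ of $H$, and

$$\rho_\psi:=T_1(P_\psi)=\sum_kw_k\psi_k\psi_k^*,$$

where $\psi_k\in L_k$ is the copy of $\psi$ or of $\bar\psi$. Replace $L$ by $\bigoplus_kL_k$, and restrict $A$ and $B$ to it. This preserves (13).

For a set $I$ of indices, write $w(I)=\sum_{k\in I}w_k$ and $L_I=\bigoplus_{k\in I}L_k$. Let $\Pi_I$ be the projection onto $L_I$.

**Lemma 6.** Let $A:L\to K$ be a contraction and $r=(1-A^*A)^{1/2}$. Suppose that $0\le\gamma\le\frac12$ and that $\sum_kw_k\|r\psi_k\|^2\le\gamma^2$ for all unit $\psi$. Then there are a set $I$ with $w(I)\ge1-2\gamma$ and an isometry $U:L_I\to K$ such that

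$$\|(U-A)\Pi_I\rho_\psi\|_1\le10\gamma\quad\text{for all unit }\psi .$$

*Proof.* If $\gamma=0$, take $U=A$. Let $\gamma>0$. By Cauchy–Schwarz,

$$\|r\rho_\psi\|_1\le\sum_kw_k\|r\psi_k\|\le\gamma .$$

We make two observations.

(i) If $w_k>\gamma$ for all $k\in I$, then $A$ is injective on $L_I$. Indeed,

$$\|r\Pi_I\|^2\le\sum_{k\in I}\|r\Pi_{\{k\}}\|^2\le\sum_{k\in I}\gamma^2/w_k<1,$$

since $\gamma^2/w_k<w_k$.

(ii) Suppose that $A$ is injective on $L_I$, or that $\dim L_I$ is finite and at most $\dim K$. Then $A_I=A|_{L_I}$ equals $U|A_I|$ for an isometry $U$. Since $(1-t)^2\le1-t^2$ on $[0,1]$, we have $\|(U-A)\xi\|\le\|r\xi\|$ on $L_I$. Thus $\|(U-A)\Pi_I\rho_\psi\|_1\le\gamma$.

*Case 1: $d=\dim H<\infty$.* If $\dim K=\infty$, apply (ii) to a finite set $I$ with $w(I)\ge1-\gamma$. Otherwise let $n=\lfloor\dim K/d\rfloor$. If there are at most $n$ indices, apply (ii) to all of them.

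If there are more, then $A$ is not injective on $L_{\{1,\dots,n+1\}}$. By (i), $w_{n+1}\le\gamma$. Averaging the hypothesis over an orthonormal basis gives

$$\operatorname{tr}\Big(A^*A\sum_k\frac{w_k}d\,\Pi_{\{k\}}\Big)\ge1-\gamma^2 .$$

The positive contraction $A^*A$ has rank less than $(n+1)d$. By Ky Fan's inequality, the left side is at most $w_1+\dots+w_{n+1}$. Hence $I=\{1,\dots,n\}$ has $w(I)\ge1-\gamma^2-\gamma$, and (ii) applies.

*Case 2: $\dim H=\infty$.* If the indices with $w_k\le\gamma$ have total weight at most $\gamma$, discard them and use (i) and (ii). Otherwise there is a finite set $Z$ with $\gamma<w(Z)\le2\gamma$.

Let $D\subset L_Z$ be the spectral subspace of $\Pi_Zr^2|_{L_Z}$ for the interval $[0,\frac12]$. It is infinite-dimensional. If it were not, some unit $\psi$ would have $\psi_k\perp D$ for all $k\in Z$. That would give $\gamma^2\ge w(Z)/2>\gamma/2$, contradicting $\gamma\le\frac12$.

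On $D$ we have $\|A\xi\|\ge\|\xi\|/\sqrt2$. So $AD$ is closed and infinite-dimensional. Let $q$ be the projection onto it. Then $q=A\Pi_ZN$, where $N=(A|_D)^{-1}q$ has norm at most $\sqrt2$. Taking adjoints gives $q=N^*\Pi_ZA^*$, and therefore

$$\|qA\rho_\psi\|_1\le\sqrt2\,\|\Pi_Z(1-r^2)\rho_\psi\|_1\le3\sqrt2\,\gamma .$$

Since $q$ has infinite rank, there are isometries $\iota_1:K\to K$ and $\iota_2:L\to K$ with orthogonal ranges such that $\iota_1$ is the identity on $(1-q)K$. Then $U=\iota_1A+\iota_2r$ is an isometry on all of $L$, and

$$U-A=(\iota_1-1)qA+\iota_2r .$$

Hence $\|(U-A)\rho_\psi\|_1\le(6\sqrt2+1)\gamma\le10\gamma$. ∎

By (13), for $\varepsilon_0$ small, Lemma 6 applies to both $A$ and $B$ with $\gamma=O(\delta)$. It gives isometries $U,V$ and index sets $I_A,I_B$. Put $I=I_A\cap I_B$, so that $w(I)\ge1-O(\delta)\ge\frac12$. The estimates of Lemma 6 persist for $I$, because $\Pi_I$ commutes with $\rho_\psi$. Define

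$$T_0(x)=w(I)^{-1}\,U\,\Pi_IT_1(x)\Pi_I\,V^* .$$

This is a standard isometry into $S_1(K)$, and

$$T_0P_\psi\approx A\,\Pi_I\rho_\psi B^*\approx A\rho_\psi B^*\approx TP_\psi .$$

By (F1), $\|T-T_0\|=O(\sqrt\varepsilon)$.

If $T$ is stochastic, then $c=1$ and $A=B$, so we take $U=V$. If $T$ is also 2-positive, then $\Psi_-=0$. Hence $\sigma_-=0$ and no transposes occur. Theorem A is proved. ∎

## 6. Proof of Theorem B

Used directly, (9) gives a left inverse with error $O(\sqrt\varepsilon)$. The next lemma shows that the part of the error of that order is a rotation, which can be undone. Its averaging step is a standard device in the perturbation theory of operator algebras [Ch].

**Lemma 7.** Let $\dim H<\infty$ and $0\le\eta\le1$. Let $\Lambda$ be a contraction on $S_1(H)$ with $\operatorname{Re}\langle\psi,\Lambda(P_\psi)\psi\rangle\ge1-\eta$ for all unit $\psi$. Then there are unitaries $u,v$ such that

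$$\|\Lambda(x)-uxv\|_1\le O(\eta)\|x\|_1\quad\text{for all }x .$$

If $\Lambda$ preserves self-adjointness, one can take $v=u^*$.

*Proof.* Put $D=\Lambda-\mathrm{id}$. Factor $\Lambda P_\psi=\Xi\Omega^*$ with Hilbert–Schmidt norms at most one. By (F2), both $\Xi$ and $\Omega$ are within $O(\sqrt\eta)$ of $P_\psi\Omega$, whose norm is at least $1-\eta$. So $\|D\|=O(\sqrt\eta)$ by (F1).

Write $p^\perp=1-p$ for a projection $p$. Pinching contracts the trace norm, so

$$\|P_\psi^\perp D(P_\psi)P_\psi^\perp\|_1\le\|\Lambda P_\psi\|_1-|\langle\psi,\Lambda(P_\psi)\psi\rangle|\le\eta .$$

We polarize this inequality. Let $M_\phi\chi=\phi\wedge\chi$, normalized so that $M_\phi^*M_\phi=\|\phi\|^2-\phi\phi^*$. Put $\Theta(\phi,\psi)=M_\phi D(\phi\psi^*)M_\psi^*$. Then $\|\Theta(\chi,\chi)\|_1\le\eta\|\chi\|^4$ for all $\chi$.

On the circle $|z|=1$, the Fourier coefficient of $z^{-2}$ in $\Theta(\phi+z\psi,\phi+z\psi)$ is $\Theta(\phi,\psi)$. For unit $\phi,\psi$ we conclude that

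$$\|P_\phi^\perp D(\phi\psi^*)P_\psi^\perp\|_1=\|\Theta(\phi,\psi)\|_1\le16\eta .$$

By the singular value decomposition, $\|p^\perp D(pxq)q^\perp\|_1\le16\eta\|x\|_1$ for all projections $p,q$ and all $x$.

Write $\mathsf L_a$ and $\mathsf R_a$ for left and right multiplication by $a$. The double commutator $[[D,\mathsf L_p],\mathsf R_q]$ is a signed sum of four maps of the kind just estimated. It is bilinear in $(p,q)$. Every unitary is a linear combination of projections whose coefficients have absolute sum at most four. Hence

$$\|[[D,\mathsf L_u],\mathsf R_v]\|=O(\eta)\quad\text{for all unitaries }u,v .$$

Let $\mathbb E_{\mathsf L}D=\int\mathsf L_u^{-1}D\,\mathsf L_u\,du$, integrated over the unitary group, and define $\mathbb E_{\mathsf R}$ in the same way. The last estimate gives $\|(1-\mathbb E_{\mathsf L})(1-\mathbb E_{\mathsf R})D\|=O(\eta)$. Thus

$$D=\mathbb E_{\mathsf R}D+\mathbb E_{\mathsf L}(1-\mathbb E_{\mathsf R})D+O(\eta)=\mathsf L_h+\mathsf R_k+O(\eta),$$

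with $\|h\|,\|k\|=O(\sqrt\eta)$. Here we used that a map commuting with all right multiplications is a left multiplication, and vice versa.

For unit vectors $\phi,\psi$,

$$\operatorname{Re}\langle\phi,\Lambda(\phi\psi^*)\psi\rangle=1+\operatorname{Re}\langle\phi,h\phi\rangle+\operatorname{Re}\langle\psi,k\psi\rangle+O(\eta).$$

The left side is at most $1$, and it is at least $1-\eta$ when $\phi=\psi$. Comparing the pairs $(\phi,\psi)$ and $(\psi,\psi)$ shows that $\operatorname{Re}\langle\phi,h\phi\rangle$ varies by $O(\eta)$ over the sphere. So $\operatorname{Re}h=t1+O(\eta)$ for some real $t$. Taking $\phi=\psi$ then gives $\operatorname{Re}k=-t1+O(\eta)$.

The scalars cancel in $\mathsf L_h+\mathsf R_k$, so we may take $h$ and $k$ skew-adjoint. If $\Lambda$ preserves self-adjointness, then $D(x)=D(x^*)^*$, so also $D=\mathsf L_{-k}+\mathsf R_{-h}+O(\eta)$. Averaging the two expressions, we may then take $k=-h$.

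Finally, $\|h\|,\|k\|=O(\sqrt\eta)$ gives $\Lambda=\mathsf L_{\exp h}\mathsf R_{\exp k}+O(\eta)$. ∎

### Finite-dimensional domains

Let $\mathcal M=\bigoplus_{i=1}^nB(H_i)$ be finite-dimensional, and let $T:\mathcal M_*\to\mathcal N_*$ satisfy (H). The choice of $c$, Lemma 1 and inequality (4) apply verbatim, with $s$ a symmetry in $\mathcal M$ and $\psi$ a unit vector in one of the $H_i$. Apply Proposition 5 to each summand, with this common $c$, to obtain maps $\Psi_i$.

If $n=1$, put $\Psi=\Psi_1$. Otherwise regard each $\theta\in\{\pm1\}^n$ as a central symmetry of $\mathcal M$, and put

$$m_i=2^{-n}\sum_\theta\theta_ib_\theta,\qquad\Psi(x)=\sum_im_i\Psi_i(x_i)m_i .$$

Bessel's inequality for the functions $\theta\mapsto b_\theta\xi$ gives $\sum_im_i^2\le1$. So $\Psi$ is positive and $\Psi(1)\le1$.

Let $\psi\in H_i$ be a unit vector and $\Omega=\Omega_\psi$. Each $\theta_ib_\theta$ is a symmetry with $\theta_ib_\theta\Omega\approx\Omega$. Hence

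$$\langle\Omega,\theta_ib_\theta\Omega\rangle=\|\Omega\|^2-\tfrac12\|\theta_ib_\theta\Omega-\Omega\|^2\ge1-O(\varepsilon).$$

Averaging over $\theta$ gives $m_i\Omega\approx\Omega$ and $\|m_i\Omega\|\ge1-O(\varepsilon)$. For $r=(1-\Psi_i(P_\psi))^{1/2}$, (9) and (4) give $r\Omega\approx0$. Therefore

$$\langle\Omega,(1-\Psi(P_\psi))\Omega\rangle=\|\Omega\|^2-\|m_i\Omega\|^2+\|rm_i\Omega\|^2=O(\varepsilon).$$

By (4), $\Psi$ satisfies (9).

Define $R_0:\mathcal N_*\to\mathcal M_*$ by $\operatorname{tr}(x\,R_0y)=\langle y,\Psi(x)c\rangle$. It is a contraction, because $\|\Psi\|=\|\Psi(1)\|\le1$.

By (9), each diagonal block of $R_0T$ satisfies the hypothesis of Lemma 7 with $\eta=O(\varepsilon)$. For $\psi\in H_i$, the components of $R_0TP_\psi$ outside the $i$-th summand have total norm at most $\eta$, since $\|R_0TP_\psi\|\le1$.

Let $R$ be $R_0$ followed by the inverses of the rotations from Lemma 7, one on each summand. Since $\mathcal M_*$ is the $\ell_1$-sum of its summands, $\|RT-\mathrm{id}\|=O(\varepsilon)$.

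If $n=1$ and $T$ is stochastic, then $c=1$ and $v=u^*$, so $R$ is positive. It is completely positive when $\Psi_-=0$.

### Proof of part 1

Apply the finite-dimensional case to $T|_{S_1(H_n)}$, with $H_n$ as in Step 3 of Proposition 5, to obtain contractions $R_n$. Let $R$ be their pointwise ultrafilter limit in the weak\* topology of $S_1(H)$, regarded as the dual of the compact operators. Lower semicontinuity of the norm and density of $\bigcup S_1(H_n)$ give $\|R\|\le1$ and $\|RT-\mathrm{id}\|=O(\varepsilon)$.

Positivity and complete positivity pass to the limit. In the stochastic case, fix a state $\rho_0$ and replace $R$ by

$$y\mapsto Ry+(\operatorname{tr}y-\operatorname{tr}Ry)\rho_0 .$$

This map is stochastic, and it is completely positive if $R$ is. The change in $RTx$ is $\operatorname{tr}(x-RTx)\rho_0$, which has norm $O(\varepsilon)\|x\|_1$.

### Proof of part 2

We use the following published fact. The predual of an injective (equivalently, hyperfinite) von Neumann algebra with separable predual is a rigid $\mathcal{OL}_1$ space [JRX]. In particular, given finitely many elements of $\mathcal M_*$ and $0<\eta<1$, there are a finite-dimensional $C^*$-algebra $\mathcal A$ and a map $j:\mathcal A_*\to\mathcal M_*$ such that

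$$(1-\eta)\|y\|\le\|jy\|\le\|y\|\qquad(y\in\mathcal A_*),$$

and each given element is within $\eta$ of the range of $j$.

The finite-dimensional case, applied to $Tj$, gives a contraction $R'$ with $\|R'Tj-\mathrm{id}\|=O(\varepsilon+\eta)$. Each given element $x$ then satisfies

$$\|jR'Tx-x\|\le2\eta+O(\varepsilon+\eta)\,\frac{\|x\|+\eta}{1-\eta}.$$

Let the finite set increase and let $\eta\to0$. Take a pointwise weak\* cluster point of the contractions $jR'$, with values in $\mathcal M^*$. Composing it with the contractive projection of $\mathcal M^*$ onto its normal part $\mathcal M_*$ gives the required $R$. Theorem B is proved. ∎

## 7. Both exponents are optimal

For every contraction $R$ and every $x$ of norm one, $\|RT-\mathrm{id}\|\ge1-\|Tx\|$. So if $\varepsilon$ is the least number for which $T$ satisfies the hypothesis of Theorem B, the best recovery error for that $T$ lies between $\varepsilon$ and $C\varepsilon$.

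For Theorem A, let $\dim H\ge2$ and $K=H\oplus H$, and let $Z\ne\pm1$ be a symmetry on $H$. Define isometries

$$V_1\psi=(\psi,0),\qquad V_2\psi=(\sqrt\varepsilon\,Z\psi,\ \sqrt{1-\varepsilon}\,\psi),$$

and the completely positive stochastic map $T(x)=\frac12(V_1xV_1^*+V_2xV_2^*)$.

Summing the two diagonal blocks contracts the trace norm, and it sends $T(x)$ to $(1-\frac\varepsilon2)x+\frac\varepsilon2ZxZ$. Hence $\|Tx\|_1\ge(1-\varepsilon)\|x\|_1$ for all $x$.

The operator norm of $TP_\psi$ is $\frac12(1+\sqrt\varepsilon\,|\langle\psi,Z\psi\rangle|)$. As $\psi$ varies, it takes both values $\frac12$ and $\frac12(1+\sqrt\varepsilon)$. By Theorem A with $\varepsilon=0$, every linear isometry $T_0$ is standard. So the operator norm of $T_0P_\psi$ is the constant $\max_kw_k$. It follows that

$$\|T-T_0\|\ge\tfrac14\sqrt\varepsilon$$

for every linear isometry $T_0$. The exponent $\frac12$ is therefore optimal already for quantum channels with a qubit input.
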